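\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}

\title{On symmetry breaking for hard disks\\ in an arbitrarily weak periodic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equal hard disks in the plane, sampled with intensity $\lambda$ in a periodic external field of very small amplitude. We prove that, for large $\lambda$ and a period matched to $\lambda$, the model breaks the symmetry of the field. It has several mutually singular Gibbs measures with long-range positional order, and every periodic Gibbs measure is ordered. The field may be a fixed trigonometric polynomial, rescaled to that period, times an amplitude that tends to zero as $\lambda\to\infty$. At amplitude zero positional order is impossible, by a theorem of Richthammer. The main geometric tool is a stability estimate for the densest disk packing that is sharp up to a logarithmic factor. Whether the model without any field has several Gibbs measures remains open.
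\end{abstract}

\section{Introduction}

Can disks that do nothing but keep out of each other's way form a crystal? At the highest density they must, by the theorem of Thue and Fejes T\'oth~\cite{FT}. Below that density the question concerns the hard-disk model, a Poisson process of intensity $\lambda$ conditioned on the disks being disjoint. Simulations, from~\cite{AW} to~\cite{BK}, show that this model orders when $\lambda$ is large. Yet it is not known, in any Euclidean dimension, whether the model of equal balls ever has more than one Gibbs measure (see~\cite{BMP}).

The rigorous results on dense disks in the plane are of three kinds. Richthammer~\cite{Ri} proved that every Gibbs measure is translation invariant, which rules out long-range positional order. Aristoff~\cite{Ar} proved that the disks percolate at a moderate distance, and Magazinov~\cite{Ma} that they percolate at every positive distance once $\lambda$ is large. Ga\'al~\cite{Ga} obtained orientational order in a model from which all crystal defects are excluded by definition.

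Phase transitions have been proved after changing the particles or the space. Bowen, Lyons, Radin and Winkler~\cite{BLRW} treated interlocking tiles, and Bowen, Michelen and Perkins~\cite{BMP} treated disks in the hyperbolic plane. Closest to the present paper are the models in which the centers are confined to a lattice. Their study began with Dobrushin~\cite{Do}. Mazel, Stuhl and Suhov~\cite{MSS} solved the high-intensity problem for disks of any diameter on the triangular lattice, and general criteria appear in~\cite{JL,HJ}.

Confining the centers to a lattice amounts to applying a periodic field of \emph{infinite} amplitude. In this paper we show that a field of \emph{arbitrarily small} amplitude is enough. For example, let $p_1,p_2,p_3$ be vectors of equal length at mutual angles $120^\circ$, and replace the constant intensity by
\[
\lambda\exp\Bigl(-h\sum_{i=1}^3\bigl(1-\cos(p_i\cdot x)\bigr)\Bigr).
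\]
For every $h>0$ and every large $\lambda$ there is a wavelength, independent of $h$, at which this model has at least four mutually singular Gibbs measures. In each of them the disks form a crystal whose period is twice that of the field. Ordering of colloids by periodic light fields is well known in experiments~\cite{CAC}. To our knowledge, non-uniqueness had not been proved for equal hard disks in $\R^2$ in any periodic field of small amplitude.

We do not settle the problem without a field. For positional order the field cannot be removed, because of Richthammer's theorem. Our result shows that this theorem is unstable under arbitrarily weak smooth perturbations.

The field is far too weak for the usual low-temperature methods. Put $\beta=\log\lambda$. The field contributes at most $O(h)$ per disk, while the entropy per disk is of order $\log\beta$, and it is the entropy that fixes the lattice spacing. Moreover, two domains need not be separated by a line of defects, since the crystal can slide from one position to the other over a distance of order $\beta$. Accordingly, the proof has three parts.
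\begin{enumerate}
\item The Rigidity Lemma says that a packing which wastes area much less than $s$ in a disk of radius $s$ is close to one lattice there. This gives a lower bound on the cost of a domain wall.
\item The Free Energy Lemma shows that a crystal of the right spacing has the best possible free energy, up to $o(h)$ per disk.
\item The Surgery Lemma removes a wall and refills its place with such a crystal, at a cost much smaller than that of the wall.
\end{enumerate}

We measure wasted area by Voronoi cells, as in~\cite{Ma}. The polytope in the second part is that of Salsburg and Wood~\cite{SW}. Shifting the interior of a contour is Dobrushin's device~\cite{Do}, which Aristoff~\cite{Ar} used in the continuum. The Rigidity Lemma is in the spirit of~\cite{FJM}, but it allows dislocations. Its proof combines slicing along lines, familiar from proofs of Korn-type inequalities, with a linearity test as in~\cite{BLR,Hy}. Stability theorems for the densest packings in dimensions $8$ and $24$ are proved in~\cite{BRR}.

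\section{Main result}

We write $|X|$ for the Lebesgue measure of a set, or for its cardinality if it is finite. The open disk of radius $s$ about $z$ is $B_s(z)$, and $\avg$ denotes a normalized integral or sum.

\begin{defn}
A \emph{configuration} is a set $\xi\subset\R^2$ whose points, called \emph{particles}, are at pairwise distances greater than $2$. On the finite subsets of a bounded region we use the measure $d\xi=\sum_m\frac1{m!}\,dx_1\cdots dx_m$.
\end{defn}

\begin{defn}
Let $\lambda>0$ and let $U\ge0$ be a bounded continuous function. A law $\PP$ on configurations is a \emph{Gibbs measure} with intensity $\lambda$ and field $U$ if the following holds for every bounded Borel set $D$. Given $\xi\setminus D$, the set $\xi\cap D$ has density proportional to
\[
w(\xi\cap D)\,\mathbf 1(\xi\text{ is a configuration}),\qquad\text{where } w(\zeta)=\prod_{x\in\zeta}\lambda e^{-U(x)}.
\]
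\end{defn}

Let $\Lambda=\Z e_1+\Z e_2$, where $e_1,e_2$ are unit vectors at angle $\pi/3$. A \emph{crystal of spacing $t$} is a congruent copy of $t\Lambda$, and its points are called \emph{sites}.

\begin{defn}\label{def:adm}
Let $\Gamma\supsetneq\Lambda$ be a lattice whose only unit vectors are those of $\Lambda$, and let $q=[\Gamma:\Lambda]$. A continuous $\Gamma$-periodic function $V$ is \emph{admissible} if
\[
c\dist(x,\Gamma)^2\le V(x)\le C\dist(x,\Gamma)
\]
for some constants $c,C>0$ and all $x$.
\end{defn}

One may take $\Gamma=2^{-i}\Lambda$, with $q=4^i$, and the sum of three cosines from the introduction.

Given $a\in(2,3)$, choose representatives $t_0=0,t_1,\dots,t_{q-1}$ of $a\Gamma/a\Lambda$ with $|t_j|\le2$, and put $\cL_j=a\Lambda+t_j$. A law is \emph{periodic} if it is invariant under a subgroup of $a\Gamma$ of finite index.

\begin{thm}[Main Theorem]
Let $V$ be admissible. There is $\lambda_0$ such that the following holds for all $\lambda\ge\lambda_0$. Put $\beta=\log\lambda$ and $\theta=\beta^{-1/600}$, and assume that
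\begin{equation}\label{eq:tune}
\theta\le h\le1,\qquad |\beta(a-2)-2|\le\beta^{-1/20},\qquad U(x)=hV(x/a).
\end{equation}
Let $\Omega_j$ be the event that the sites of $\cL_j$ with no particle within distance $\theta$ have upper density at most $\theta$ in $\cL_j$.
\begin{enumerate}
\item The events $\Omega_0,\dots,\Omega_{q-1}$ are disjoint, and every periodic Gibbs measure is concentrated on their union.
\item There are $a\Lambda$-invariant Gibbs measures $\PP_0,\dots,\PP_{q-1}$ with $\PP_j(\Omega_j)=1$ and
\[
\PP_j\bigl(\dist(y,\xi)\le\theta\bigr)\ge1-\theta\qquad\text{for every }y\in\cL_j .
\]
\end{enumerate}
\end{thm}

\begin{rem*}
The model is invariant under $a\Gamma$, and the measures $\PP_j$ are not. The spacing $a\approx2+2/\beta$ is the one that the disks prefer in the absence of a field. The exponents have not been optimized.
\end{rem*}

From now on, constants $c,C$ depend only on $\Gamma$ and $V$ and may change from line to line. We take $\lambda$ large, and $o(1)$ refers to $\lambda\to\infty$.

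\section{The defect of a configuration}

Put $A=2\sqrt3$. We use the following classical theorem (\cite[Chapter 3]{FT}; see also~\cite[Section 3.3]{Ma}). \emph{A bounded Voronoi cell of a configuration has area at least $A$. If its area is close enough to $A$, then it is a hexagon, and it is as close as we wish to a regular hexagon of area $A$ centered at the particle.}

\begin{defn}
For $x\in\xi$, let $\mathcal V(x)$ be the part of the Voronoi cell of $x$ within distance $2$ of $x$, and put $\Delta_x=|\mathcal V(x)|-A$. Let $\mathcal U$ be the set of points at distance greater than $2$ from $\xi$. The \emph{defect} of $\xi$ in a set $X$ is
\[
\Delta(X)=\sum_{x\in\xi\cap X}\Delta_x+|X\cap\mathcal U| .
\]
\end{defn}

The sets $\mathcal V(x)$ and $\mathcal U$ tile the plane. The number $\Delta(X)$ depends only on the particles within distance $4$ of $X$.

\begin{prop}\label{prop:local}
We always have $\Delta_x\ge0$. If $\Delta_x$ is small enough, then exactly six other particles $y_1,\dots,y_6$ lie within distance $2.1$ of $x$. They are within $C\Delta_x$ of the vertices of a regular hexagon of circumradius $2$ centered at $x$, and
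\begin{equation}\label{eq:linear}
\Delta_x=\frac1{\sqrt3}\sum_{i=1}^6\bigl(|y_i-x|-2\bigr)+O(\Delta_x^2).
\end{equation}
\end{prop}

\begin{proof}
Enlarge $\xi$ to a maximal configuration. The new Voronoi cell of $x$ lies in $\mathcal V(x)$, so $\Delta_x\ge0$. If $\Delta_x$ is small, the new cell is close to a regular hexagon. So is the convex set $\mathcal V(x)$, which contains it and has nearly the same area. Hence $\mathcal V(x)$ is the full Voronoi cell of $x$ in $\xi$, and it is a nearly regular hexagon.

Let $y_i$ be the reflections of $x$ in the sides of this hexagon. They leave no room for another particle within distance $2.1$ of $x$. Put $g=\sum_i(|y_i-x|-2)$. Since $|y_i-y_{i+1}|>2$, each angle $y_ixy_{i+1}$ is at least $\pi/3-Cg$. The angles add up to $2\pi$, so each equals $\pi/3+O(g)$. The area is a smooth function of the six distances and the six angles. At the regular hexagon its derivative in each distance is $1/\sqrt3$, and its derivatives in the angles are all equal. Therefore $\Delta_x=g/\sqrt3+O(g^2)$, and the claims follow.
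\end{proof}

\begin{prop}\label{prop:patch}
Let $X$ be a convex set of diameter $s\ge1$, and let $X'$ be its $20$-neighborhood. If $\Delta(X')\le c/s$, there is a crystal of spacing $2$ with the following properties. Each site within distance $5$ of $X$ is within $Cs\Delta(X')$ of a particle, and every particle within distance $3$ of $X$ arises in this way.
\end{prop}

\begin{proof}
Since $\mathcal U$ contains no unit disk centered in $X$, some particle $x_0$ is within distance $3$ of $X$. Let $\cL$ be the crystal through $x_0$ generated by its regular hexagon. A site within distance $5$ of $X$ is joined to $x_0$ by a self-avoiding path of $O(s)$ adjacent sites that stays within distance $10$ of $X$.

Follow this path by stepping from a particle to one of its six neighbors. In a step from $x$ to $x'$, the regular hexagon turns by $O(\Delta_x+\Delta_{x'})$, because $x$ is also a neighbor of $x'$. By induction, the $i$-th particle is within $Ci\Delta(X')$ of the $i$-th site. In particular the particles are distinct and lie in $X'$, so their defects add up to at most $\Delta(X')$, and the induction continues. Finally, every point of the plane is within $1.2$ of a site, so there is no room for other particles.
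\end{proof}

\section{The Rigidity Lemma}

\subsection{Statement of the lemma}

For a point set $\xi$ put $\rho_\xi(x)=\min(1,\dist(x,\xi))$, and define
\[
\Dev(z,s)=\min_{\cL}\int_{B_s(z)}|\rho_\xi-\rho_\cL| ,
\]
where $\cL$ runs over all crystals of spacing $2$.

\begin{lem}[Rigidity Lemma]
For every configuration, every point $z$ and every $s\ge3$,
\[
\Dev(z,s)\le C(\log s)^C\,s\,\Delta\bigl(B_{Cs}(z)\bigr).
\]
\end{lem}

\begin{rem*}
Only the logarithm can be improved. Two different crystals meeting along a diameter have defect of order $s$, while $\Dev(z,s)$ is of order $s^2$. Summing the errors along paths, as in Proposition~\ref{prop:patch}, loses a whole factor of $s$.
\end{rem*}

\subsection{Preliminaries}

Let $g$ be a rigid motion with rotation angle $\omega\in[-\pi/6,\pi/6]$. The map $x\mapsto gx-x$ is a similarity or a constant. It sends $B_s(z)$ onto a disk of radius comparable to $|\omega|s$, centered at $gz-z$. Hence, for a lattice $\mathcal M$ of fixed shape and size,
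\begin{equation}\label{eq:affine}
\avg_{x\in B_s(z)}\dist(gx-x,\mathcal M)\ge c\min\bigl(1,\ |\omega|s+\dist(gz-z,\mathcal M)\bigr).
\end{equation}

\begin{prop}\label{prop:two}
Let $\cL,\cL'$ be crystals of spacing $2$, let $s\ge20$, and suppose that $m=\avg_{B_s(z)}|\rho_\cL-\rho_{\cL'}|$ is small enough. Then $\cL=g\cL'$ for a rigid motion $g$ that rotates by $O(m/s)$ and moves $z$ by $O(m)$.
\end{prop}

\begin{proof}
Choose $g$ with $g\cL'=\cL$ and $|\omega|\le\pi/6$. Put $\mathcal M=\cL-\cL$ and $I(x)=\int_{B_{10}(x)}|\rho_\cL-\rho_{\cL'}|$. If $I(x)$ is small, the two crystals are close near $x$, by compactness. Near a site, the two functions are then the distances to two nearby points. The integral of their absolute difference is comparable to the distance between those points. So corresponding sites are $O(I(x))$ apart, and $\dist(gx-x,\mathcal M)\le CI(x)$. This inequality is trivial when $I(x)$ is not small.

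Average over $x\in B_{s-10}(z)$ and apply~\eqref{eq:affine}. Then compose $g$ with a suitable translation from $\mathcal M$.
\end{proof}

For $\phi\in\R/2\pi\Z$, let $\|\phi\|$ denote its distance to $0$.

\begin{prop}\label{prop:test}
Let $f_1,f_2,f_3:\R\to\R/2\pi\Z$ be measurable, and suppose that
\[
\avg_{|x|,|y|\le100S}\|f_1(x)+f_2(y)+f_3(-x-y)\|\le\mu ,
\]
where $\mu$ is small enough. Then there is $\alpha\in\R$ such that, for $i=1,2$ and every $|t|\le10S$,
\[
\avg_{|x|\le50S}\|f_i(x+t)-f_i(x)-\alpha t\|\le C\mu .
\]
\end{prop}

\begin{proof}
Fix $|t|\le10S$. The term $f_3$ has the same value at $(x+t,y)$ and at $(x,y+t)$. Therefore
\[
\avg_{|x|,|y|\le50S}\bigl\|\bigl(f_1(x+t)-f_1(x)\bigr)-\bigl(f_2(y+t)-f_2(y)\bigr)\bigr\|\le8\mu .
\]
So both increments are within $C\mu$, on average, of one constant. We may take this constant to be the argument $\psi(t)$ of $\avg_{|x|\le50S}e^{i(f_1(x+t)-f_1(x))}$. The function $\psi$ is continuous. Lift it to a continuous real function with $\psi(0)=0$.

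An increment by $t+t'$ is the sum of an increment by $t$ and one by $t'$. Averaging over $|x|\le40S$, we see that $\psi(t+t')-\psi(t)-\psi(t')$ is within $C\mu$ of $2\pi\Z$ whenever $|t|,|t'|,|t+t'|\le10S$. By continuity it is $O(\mu)$.

Put $\alpha=\psi(10S)/(10S)$ and $\tilde\psi(t)=\psi(t)-\alpha t$, and let $M$ be the maximum of $|\tilde\psi|$ on $[0,10S]$. Since $\tilde\psi(t)+\tilde\psi(10S-t)=O(\mu)$, some $t\in[0,5S]$ has $|\tilde\psi(t)|\ge M-C\mu$. Then $M\ge|\tilde\psi(2t)|\ge2M-C\mu$, so $M\le C\mu$. Negative $t$ are covered by $\tilde\psi(-t)=-\tilde\psi(t)+O(\mu)$.
\end{proof}

\subsection{Proof of the Rigidity Lemma}

We pass from a scale $s$ to the scale $S=s^2$, and lose only a constant factor in doing so.

Let $s$ be large and let $z=0$. Tile the plane by squares $Q$ of side $s/10$, with centers $z_Q$. Let $\cL_Q$ be a crystal attaining $\Dev(z_Q,s)$. Put $B=B_{10^4S}(0)$ and
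\[
m_Q=s^{-2}\Dev(z_Q,s),\qquad \mu=\frac sS\sum_{Q\cap B\ne\varnothing}m_Q .
\]
We claim that
\begin{equation}\label{eq:step}
\Dev(0,S)\le C\mu S^2 .
\end{equation}
We may assume that $\mu$ is smaller than any given constant.

\medskip
\noindent{\bf Step 1.} The orientation is almost constant along most lines.

For a line $L$, let $\sigma(L)$ be the sum of $m_Q$ over the squares meeting $L\cap B$. If $L_t$ is a family of parallel lines, parametrized by signed distance, then
\begin{equation}\label{eq:lines}
\int\sigma(L_t)\,dt\le\mu S .
\end{equation}
Call $L$ \emph{clean} if $\sigma(L)$ is less than a small constant. Suppose that $Q,Q'$ are touching squares on a clean line. Apply Proposition~\ref{prop:two} in $B_{s/2}(z_Q)$. It shows that $\cL_Q$ and $\cL_{Q'}$ differ by a motion that rotates by $O((m_Q+m_{Q'})/s)$ and moves the points of $Q\cup Q'$ by $O(m_Q+m_{Q'})$. Hence the orientation of $\cL_Q$, an angle modulo $\pi/3$, varies by $O(\sigma(L)/s)$ along $L\cap B$.

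By~\eqref{eq:lines}, in every direction there is a line that meets $B_S(0)$ and has $\sigma\le\mu$. Choose one such line $L_1$, and let $\cL^*$ be one of the crystals along it. Let $p_1,p_2,p_3$ be shortest nonzero vectors with $p_i\cdot(\cL^*-\cL^*)\subset2\pi\Z$, chosen so that $p_1+p_2+p_3=0$. Choose a second such line $L_0$ that makes an angle of at least $\pi/6$ with $L_1$ and with each $p_i$.

Let $\omega_Q\in(-\pi/6,\pi/6]$ be the angle from $\cL^*$ to $\cL_Q$. The line $L_0$ crosses $L_1$ in $B$, so $|\omega_Q|\le C\mu/s$ along $L_0$. Any line $L$ that is parallel to some $p_i$ and meets $B_{1000S}(0)$ crosses $L_0$ in $B$. If it is clean, then
\begin{equation}\label{eq:angle}
|\omega_Q|\le C(\sigma(L)+\mu)/s\qquad\text{along }L\cap B .
\end{equation}

\medskip
\noindent{\bf Step 2.} Each of three phases is almost constant in its own direction.

Let $p_i^Q$ be $p_i$ rotated by $\omega_Q$, and let $y_Q\in\cL_Q$. For $x\in Q$ put
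\[
\phi_i(x)=p_i^Q\cdot(x-y_Q)-p_i\cdot x\in\R/2\pi\Z .
\]
This does not depend on the choice of $y_Q$, and $\phi_1+\phi_2+\phi_3=0$. Inside $Q$ the gradient of $\phi_i$ is $O(\omega_Q)$, but its component along $p_i$ is only $O(\omega_Q^2)$. On the lines of Step 1, the jump of $\phi_i$ between consecutive squares is $O(m_Q+m_{Q'})$. Let $L$ be as in~\eqref{eq:angle} and parallel to $p_i$. Since $S=s^2$, the total variation of $\phi_i$ along $L\cap B$ is at most
\[
C\sigma(L)+CS(\sigma(L)+\mu)^2/s^2\le C(\sigma(L)+\mu).
\]

Put $\tau_i(x)=p_i^\perp\cdot x/|p_i|$, where $\perp$ denotes rotation by $\pi/2$. Then $\tau_1+\tau_2+\tau_3=0$. Let $f_i(t)$ be the value of $\phi_i$ at the point of $L_0$ where $\tau_i=t$. For $x\in B_{1000S}(0)$ we have shown that
\[
\|\phi_i(x)-f_i(\tau_i(x))\|\le C(\sigma(L)+\mu),
\]
where $L$ is the line through $x$ parallel to $p_i$. This bound is trivial when $L$ is not clean. By~\eqref{eq:lines},
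\begin{equation}\label{eq:fi}
\avg_{B_{1000S}(0)}\|\phi_i-f_i\circ\tau_i\|\le C\mu .
\end{equation}
The bounds along $L_0$ also give
\begin{equation}\label{eq:slow}
\|f_i(t)-f_i(t')\|\le C\mu\qquad\text{if }|t-t'|\le s\text{ and }|t|\le100S .
\end{equation}

\medskip
\noindent{\bf Step 3.} The phases are those of one crystal.

Add the three estimates~\eqref{eq:fi}. This shows that Proposition~\ref{prop:test} applies, with $C\mu$ in place of $\mu$. Let $\alpha$ be the resulting slope. By~\eqref{eq:slow}, $\|\alpha t\|\le C\mu$ for all $|t|\le s$, so $|\alpha|\le C\mu/s$. Averaging the conclusion of the proposition over $t$ yields constants $b_1,b_2$ with
\[
\avg_{|t|\le S}\|f_i(t)-\alpha t-b_i\|\le C\mu\qquad(i=1,2).
\]
Let $\cL$ be $\cL^*$ rotated by $\alpha/|p_1|$, and translated so that its first two phases equal $b_1,b_2$ at the origin. On $B_S(0)$ these phases are $\alpha\tau_i+b_i+O(\alpha^2S)$, and $\alpha^2S\le C\mu$. By~\eqref{eq:fi}, they differ from $\phi_1,\phi_2$ by $O(\mu)$ on average.

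At a given point $x$, the value of $\rho$ for a crystal is a fixed Lipschitz function of the two numbers $\phi_i(x)+p_i\cdot x$, $i=1,2$. Hence
\[
\sum_Q\int_{Q\cap B_S(0)}|\rho_\cL-\rho_{\cL_Q}|\le C\mu S^2 .
\]
Also $\sum_Q\int_{Q\cap B_S(0)}|\rho_\xi-\rho_{\cL_Q}|\le s^2\sum_Qm_Q\le\mu S^2$. This proves~\eqref{eq:step}.

\medskip
\noindent{\bf Step 4.} Iteration.

Put $C_1=2\cdot10^4$. Let $K(s)$ be the least constant such that $\Dev(z,s)\le K(s)\,s\,\Delta(B_{C_1s}(z))$ for all $\xi$ and $z$. By Proposition~\ref{prop:patch} and the trivial bound $\Dev(z,s)\le\pi s^2$, the function $K$ is bounded on bounded subsets of $[3,\infty)$.

The disks $B_{C_1s}(z_Q)$ have bounded overlap and lie in $B_{C_1S}(0)$. So~\eqref{eq:step} gives
\[
\Dev(0,S)\le C\frac Ss\sum_Q\Dev(z_Q,s)\le CK(s)\,S\,\Delta(B_{C_1S}(0)).
\]
Thus $K(s^2)\le CK(s)$ for large $s$, and therefore $K(s)\le C(\log s)^C$. \qed

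\section{The Free Energy Lemma}

\subsection{Statement of the lemma}

In this section we assume~\eqref{eq:tune}, except that $h$ may be any number in $[0,1]$. We fix the scales
\begin{gather*}
k=\lceil\beta^{1/20}\rceil,\qquad n=k^2,\qquad \ell=\lceil\theta^{-17}\beta\rceil,\\
\delta=\theta^7,\qquad \varepsilon=\beta^{-1/20}\log\beta,\qquad T=\theta^6\beta\ell .
\end{gather*}
Here $T$ will be the cost of a bad region of size $\ell$, and $\varepsilon$ the error in the free energy per disk. Note that
\begin{equation}\label{eq:scales}
\delta\beta\ell=\theta T,\qquad \varepsilon\ell^2\le\theta T,\qquad n^8/\beta\le1/k,\qquad k^3/\beta=o(\delta).
\end{equation}

A \emph{cell} is a translate of the rhombus $an([0,1)e_1+[0,1)e_2)$ by a vector of $an\Lambda$. For a cell $S$, let $S^\circ$ be the set of its points at distance at least $5$ from $\partial S$. Then $\Delta(S^\circ)$ depends only on $\xi\cap S$.

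Let $H$ be the set of sites of $a\Lambda$ at graph distance at most $\ell$ from the origin. It has $3\ell^2+3\ell+1$ sites. Its translates by a suitable triangular sublattice partition $a\Lambda$. We call these translates \emph{blocks}, and the points of the sublattice \emph{centers}. We identify a set of sites with the union of their Voronoi hexagons, so that the blocks tile the plane like a honeycomb. A block has diameter less than $5\ell$, and non-adjacent blocks are at distance at least $\ell$.

Finally, put $G(t)=t-\frac12(t-3n^2)_+$. This function is increasing.

\begin{lem}[Free Energy Lemma]
There is a number $F$ with $|F|\le C\log\beta$ for which the following two statements hold.
\begin{enumerate}
\item For every cell $S$, integrating over the configurations in $S$,
\[
\int\exp\Bigl(-G\bigl(\tfrac\beta A\Delta(S^\circ)\bigr)\Bigr)\,d\xi\le\exp\bigl((F+C\varepsilon)n^2\bigr).
\]
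\item Let $H'$ be a translate of $H$ by a vector of $a\Gamma$, and let $Y\subset H'$. There is a set of configurations $\{x_y:y\in H'\setminus Y\}$ over which
\[
\int w(\xi)\,d\xi\ge\exp\bigl((\beta+2+F)|H|-C\theta T-C\beta|Y|\bigr).
\]
Each of them satisfies $|x_y-y|\le11\delta$, and
\begin{equation}\label{eq:retreat}
(x_y-y)\cdot\frac{y'-y}a\le-4\delta
\end{equation}
whenever $y'\notin H'$ is a site adjacent to $y$.
\end{enumerate}
\end{lem}

\subsection{The polytope}

Consider the torus $\Lambda/k\Lambda$, which has $k^2$ sites and $3k^2$ edges. For a vector field $v$ on it and an edge $e$ from $y$ to $y'$, put $\nabla_ev=(y'-y)\cdot(v(y')-v(y))$, where $y'-y$ is the unit vector along $e$. These numbers add up to zero along each closed row of $k$ edges. For a real vector $b=(b_e)$ with mean $\bar b$, define
\[
P(b)=\{v:\ v(0)=0,\ \nabla_ev\ge-b_e\text{ for all }e\}\subset\R^{2k^2-2},\qquad P=P(1,\dots,1).
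\]

\begin{prop}\label{prop:polytope}
Every $v\in P$ satisfies $\max|v|\le Ck^3$, and $\bigl|\log|P|\bigr|\le Ck^2\log k$. If $P(b)$ is not empty, then $\bar b\ge0$ and
\[
|P(b)|\le\bar b^{\,2k^2-2}|P| .
\]
\end{prop}

\begin{proof}
Let $v\in P$. Summing along rows gives $|\nabla_ev|\le k$. Extend $v$ affinely to the triangles of the lattice. The symmetric part of its gradient is $O(k)$. The skew parts on adjacent triangles differ by $O(k)$, because the derivatives along the common edge agree. The gradient has mean zero, so it is $O(k^2)$ everywhere, and $|v|\le Ck^3$. Also, $P$ contains every field with $v(0)=0$ and $\max|v|\le1/2$. The bound on $\log|P|$ follows.

Summing the constraints shows that $\bar b\ge0$ if $P(b)$ is not empty. Translations and rotations by $\pi/3$ generate a finite group that is transitive on the edges. It acts by volume-preserving linear maps on fields modulo constants, and an element $g$ sends $P(b)$ to $P(gb)$. The Minkowski average of the bodies $P(gb)$ is contained in $P(\bar b,\dots,\bar b)$, which is $\bar bP$. The Brunn--Minkowski inequality finishes the proof.
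\end{proof}

We define
\[
F=2\log(2/\beta)-2+k^{-2}\log|P| .
\]
We identify the sites of the torus with a $k\times k$ rhombus of sites. An edge of the torus is then either \emph{inner} or \emph{wrapping}. At most $4k$ edges are wrapping.

\subsection{The upper bound}

Put $E=\frac\beta A\Delta(S^\circ)$. Since $G(E)\ge E/2$, the configurations with $E>n^3$ contribute at most $e^{-n^3/2+|S|}$, which is negligible. We also have
\[
e^{-G(E)}\le e^{-E}+e^{-3n^2/2}e^{-E/2},
\]
and $2\log2<3/2$. It is therefore enough to prove that, for $t\in\{\frac12,1\}$,
\begin{equation}\label{eq:It}
\int\mathbf 1(E\le n^3)\,e^{-tE}\,d\xi\le\exp\bigl((F-2\log t+C\varepsilon)n^2\bigr).
\end{equation}

\medskip
\noindent{\bf Step 1.} Reduction to rhombi.

Suppose that $E\le n^3$. Let $X$ be the set of points of $S$ at distance at least $25$ from $\partial S$. By Proposition~\ref{prop:patch}, the particles in $X$ are matched, within $Cn^4/\beta$, with the sites of a crystal of spacing $2$. After increasing $C$, we may take this crystal from a fixed list of at most $\beta^4$ crystals.

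Fix a crystal from the list. Choose disjoint $k\times k$ rhombi of its sites in $X$ that cover all sites at distance more than $Ck$ from $\partial S$. Together they contain $n^2+O(nk)$ sites. The particles not matched with these sites lie in a strip of area $O(nk)$. Integrating over them gives a factor of at most $e^{Cnk}$.

Write the particle matched with a site $y$ as $y+u(y)/\beta$, so that $|u|\le Cn^4$. Let $g_e>0$ be the gap, that is, the distance minus $2$, along an inner edge $e$ of one of the rhombi. Then $\beta g_e=\nabla_eu+O(n^8/\beta)$. By~\eqref{eq:scales}, $\nabla_eu\ge-C/k$.

In~\eqref{eq:linear} each edge is counted at both of its ends, and $2/(\sqrt3A)=1/3$. The quadratic errors contribute $O(n^6/\beta)$ to $E$ in total. Hence
\[
E\ge\sum_{\text{rhombi}}\Bigl(\frac13\sum_{e\text{ inner}}\nabla_eu-Ck\Bigr).
\]
So each rhombus contributes a factor of at most $\beta^{-2k^2}e^{Ck}J$, where
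\[
J=\int\exp\Bigl(-\frac t3\sum_{e\text{ inner}}\nabla_eu\Bigr)\,du .
\]
The integral is over the fields on the rhombus with $|u|\le Cn^4$ and $\nabla_eu\ge-C/k$ on inner edges.

\medskip
\noindent{\bf Step 2.} Comparison with the torus.

Regard $u$ as a field on the torus. Put $b_e=C/k$ on inner edges and $b_e=-\lfloor\nabla_eu\rfloor$ on wrapping edges. There are at most $e^{Ck\log\beta}$ possible vectors $b$. For each of them, $u-u(0)\in P(b)$, and
\[
\sum_{e\text{ inner}}\nabla_eu=-\sum_{e\text{ wrapping}}\nabla_eu\ge3k^2\bar b-Ck .
\]
Proposition~\ref{prop:polytope} now gives
\[
J\le e^{Ck\log\beta}\,|P|\,\sup_{x\ge0}x^{2k^2-2}e^{-tk^2x}\le e^{Ck\log\beta}\,|P|\,\Bigl(\frac2{te}\Bigr)^{2k^2}.
\]
Thus each rhombus contributes at most $\exp((F-2\log t+C\varepsilon)k^2)$. Multiply over the rhombi and sum over the list of crystals. Since $nk\log\beta\le\varepsilon n^2$, this proves~\eqref{eq:It}.

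\subsection{The lower bound}

The field is $a\Gamma$-periodic, so we may assume that $H'=H$.

\medskip
\noindent{\bf Step 1.} Thermal displacements.

Call a site of the rhombus a \emph{border site} if it lies on a wrapping edge. Sort the fields of $P$ according to their values at the border sites, rounded to precision $1/k$. There are at most $e^{Ck\log k}$ classes. Take a class of largest volume, and allow a constant vector of length at most $1/k$ to be added to its fields. This gives a set $P'\subset\R^{2k^2}$ with $|P'|\ge|P|e^{-Ck\log k}$. Any two of its fields differ by $O(1/k)$ at the border sites.

Tile $a\Lambda$ by $k\times k$ rhombi, and choose a field from $P'$ independently in each. The resulting field $v$ satisfies
\[
|v|\le Ck^3,\qquad \nabla_ev\ge-1-C/k\quad\text{on every edge}.
\]
Indeed, an edge between two rhombi corresponds to a wrapping edge.

Restrict these fields to $H\setminus Y$. The rhombi that meet $H$ contain $O(k\ell)+|Y|$ other sites. Forgetting a site divides the volume by at most $Ck^6$. So the set of restrictions has volume at least
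\begin{equation}\label{eq:vol}
\exp\bigl(|H|k^{-2}\log|P|-C\varepsilon\ell^2-C|Y|\log\beta\bigr).
\end{equation}

\medskip
\noindent{\bf Step 2.} Retreating from the boundary.

For $y\in H$, let $d(y)$ be $\ell$ minus the graph distance from $y$ to the origin. Put
\[
\chi_1=\Bigl(1-\frac d\beta\Bigr)_+,\qquad \chi_2=\min\Bigl(1,\Bigl(3-\frac d\beta\Bigr)_+\Bigr),\qquad \kappa=C_0\Bigl(\frac1k+\delta\chi_2\Bigr),
\]
where $C_0$ is a large constant. Place the particles at
\[
x_y=y+(a-2)(1-\kappa(y))\,v(y)-10\delta\,\chi_1(y)\,\frac y{a\ell}.
\]
The middle term has length $O(k^3/\beta)=o(\delta)$, so $|x_y-y|\le11\delta$.

Let $y\in H$ be adjacent to $y'\notin H$. Then $\chi_1(y)=1$ and $y\cdot(y'-y)\ge a^2\ell/2$. To check the inequality, take $y/a=ie_1+(\ell-i)e_2$ with $0\le i\le\ell$. The outgoing directions are $e_1$ and $e_2$, together with $e_1-e_2$ if $i=\ell$ and $e_2-e_1$ if $i=0$. This gives~\eqref{eq:retreat}.

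Now let $y,y'\in H$ be adjacent. The last term in the formula for $x_y$ changes by $O(\delta\chi_2(y)/\beta)$ between them. The change of $\kappa$ contributes $O(C_0\delta k^3/\beta^2)$, which is $o(1/(k\beta))$. Therefore
\[
(x_{y'}-x_y)\cdot\frac{y'-y}a\ge2+(a-2)\Bigl(\kappa(y)-\frac Ck\Bigr)-\frac{C\delta\chi_2(y)}\beta .
\]
The right-hand side exceeds $2$ if $C_0$ is large enough. Non-adjacent sites are at distance at least $\sqrt3a$. Hence the points $x_y$ form a configuration.

\medskip
\noindent{\bf Step 3.} The weight.

The functions $\chi_1,\chi_2$ vanish outside a set of $O(\beta\ell)$ sites. So $\sum_y\kappa(y)$ and $\sum_yU(x_y)$ are both $O(\varepsilon\ell^2+\delta\beta\ell)$, which is $O(\theta T)$. The Jacobian of the map $v\mapsto x$ is $\prod_y(a-2)^2(1-\kappa(y))^2$, and $\log(a-2)=\log(2/\beta)+O(\varepsilon)$. Each particle also carries a factor $e^\beta$. Together with~\eqref{eq:vol}, this proves the second statement. \qed

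\section{The Order Lemma}

The \emph{penalty} of a cell $S$ is
\[
\Pi(S)=\frac12\Bigl(\frac\beta A\Delta(S)-3n^2\Bigr)_++\sum_{x\in\xi\cap S}U(x).
\]
We spread it uniformly over $S$, so that $\Pi$ becomes a measure on the plane. A center $z$ is \emph{good} if $\Pi(B_{100\ell}(z))\le T$, and \emph{bad} otherwise. A site is \emph{vacant} if no particle is within distance $\delta$ of it.

\begin{lem}[Order Lemma]
Assume~\eqref{eq:tune}. For every good center $z$ there is a unique $j$, called its \emph{label}, such that at most $\delta\ell^2$ sites of $\cL_j$ in $B_{20\ell}(z)$ are vacant. Good centers at distance at most $15\ell$ have the same label.
\end{lem}

\begin{proof}
Let $j\ne j'$. Then $\cL_{j'}=\cL_j+t$ for a vector $t$ with $c\le|t|\le1.2$. By the hard-core condition,
\begin{equation}\label{eq:exclusive}
\text{the sites $y\in\cL_j$ and $y+t$ cannot both be within $\theta$ of a particle.}
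\end{equation}
This proves the uniqueness of the label and the last assertion. It remains to prove existence.

Group the cells into dyadic rhombi with sides $as$, where $s=n,2n,4n,\dots,r$ and $\theta\beta/2<r\le\theta\beta$. For such a rhombus $Q$, with center $z_Q$, put $Q^+=B_{C_*s}(z_Q)$, where $C_*$ is a large constant. Call $Q$ \emph{calm} if $\Pi(Q^+)\le c_*hs^2$, where $c_*$ is a small constant. In Step 1 the constants do not depend on $c_*$.

\medskip
\noindent{\bf Step 1.} A calm rhombus is close to some $\cL_j$.

Every cell satisfies $\frac\beta A\Delta(S)\le3n^2+2\Pi(S)$. So the defect in $B_{C_*s/2}(z_Q)$ is $O(s^2/\beta)$. Put $B=B_{10s}(z_Q)$. By the Rigidity Lemma, some crystal $\cL$ of spacing $2$ satisfies
\[
\avg_B|\rho_\xi-\rho_\cL|\le C(\log\beta)^Cs/\beta=o(1).
\]
If $s=n$, we take for $\cL$ the crystal given by Proposition~\ref{prop:patch} for $B$.

Dilate $\cL$ about $z_Q$ to spacing $a$. This moves its sites in $B$ by $O(s/\beta)=o(1)$. The function $\rho_\xi$ is $1$-Lipschitz, so all but a fraction $o(1)$ of these sites are within $o(1)$ of a particle. Since $Q$ is calm and $V$ is admissible,
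\[
\sum_{x\in\xi\cap B_{11s}(z_Q)}\dist(x,a\Gamma)^2\le Cc_*s^2 .
\]
Therefore
\begin{equation}\label{eq:near}
\avg_{y\in\cL\cap B}\dist(y,a\Gamma)\le C\sqrt{c_*} .
\end{equation}

In particular, two adjacent sites of $\cL$ are both within $C\sqrt{c_*}$ of $a\Gamma$. The only vectors of length $a$ in $a\Gamma$ are those of $a\Lambda$. Hence $g\cL=a\Lambda$ for a motion $g$ with angle $|\omega|\le C\sqrt{c_*}$. For $y\in\cL$ we have $\dist(y,a\Gamma)=\dist(gy-y,a\Gamma)$. The latter function of $y$ varies by $O(|\omega|)$ over a hexagon of $\cL$. So~\eqref{eq:near} and~\eqref{eq:affine} give
\[
|\omega|s+\dist(gz_Q-z_Q,a\Gamma)\le C\sqrt{c_*}.
\]
This means that, throughout $B$, the crystal $\cL$ is within $C\sqrt{c_*}$ of one of the crystals $\cL_j$. Consequently $\avg_B|\rho_\xi-\rho_{\cL_j}|\le C\sqrt{c_*}$.

We call $j$ the \emph{type} of $Q$. For $j\ne j'$, the average of $|\rho_{\cL_j}-\rho_{\cL_{j'}}|$ over a large disk is at least $c$. Fix $c_*$ small. Then touching calm rhombi of equal size have the same type, and so do a calm rhombus and its calm child. Moreover, if $s=n$, then each site $y\in\cL_j\cap Q$ has a particle $x$ within $C\sqrt{c_*}$, and
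\begin{equation}\label{eq:match}
|x-y|=\dist(x,a\Gamma).
\end{equation}

\medskip
\noindent{\bf Step 2.} One type prevails.

Cover $B_{20\ell}(z)$ by a rhombic array of dyadic rhombi of the largest size $r$. The array has at least $\ell/r$ rows and columns, and it can be chosen inside $B_{50\ell}(z)$. At most $b=CT/(hr^2)$ of its members are not calm, and $b\le C\theta^4\ell/r$. So the array has rows and columns that are entirely calm. They all have a common type $j$, because every row meets every column. At most $b^2$ members of the array lie in none of them. These members have total area at most $CT^2/(hr)^2$.

By the Vitali covering lemma, applied to the disks $Q^+$, the dyadic rhombi of all sizes in the array that are not calm cover an area of at most $CT/h$.

Every cell of the array outside these two exceptional sets is calm, together with all its ancestors, and so has type $j$. By~\eqref{eq:match}, each vacant site of $\cL_j$ in such a cell has its own particle $x$ with $U(x)\ge ch\delta^2$. Altogether, the number of vacant sites of $\cL_j$ in $B_{20\ell}(z)$ is at most
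\[
C\Bigl(\frac{T^2}{h^2r^2}+\frac Th+\frac T{h\delta^2}\Bigr)\le C\theta^8\ell^2\le\delta\ell^2 . \qedhere
\]
\end{proof}

\section{The Surgery Lemma}

For $\nu\in a\Lambda$, a \emph{$\nu$-block} is a block translated by $\nu$. Let $W$ be a union of $m\ge1$ such blocks. Let $O_0,O_1,\dots$ be the components of its complement, where $O_0$ is the unbounded one. Assign to each $O_i$ an index $j_i\in\{0,\dots,q-1\}$, and put $O_i'=O_i+t_{j_i}$. Thus $O_i'$ is a union of hexagons of $\cL_{j_i}$. These sets are far apart from each other.

Let $R$ be the complement of $\bigcup_iO_i'$, and let $R^-$ be the union of the cells contained in $R$. Let $\mathcal A(M)$ be the following event: the number of vacant sites of $\cL_{j_i}$ within distance $10$ of $\partial O_i'$, summed over $i$, is at most $M$.

\begin{lem}[Surgery Lemma]
Assume~\eqref{eq:tune}, with any $h\in[0,1]$. Every Gibbs measure satisfies
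\[
\E\bigl[\mathbf 1_{\mathcal A(M)}\,e^{\Pi(R^-)}\bigr]\le\exp(C\theta Tm+C\beta M).
\]
\end{lem}

\begin{proof}
Condition on the configuration outside a very large disk. Put $N=m|H|$. Translations preserve area, so $|R|=|W|=(a/2)^2AN$. The length of $\partial R$ is $O(\ell m)$.

\medskip
\noindent{\bf Step 1.} The weight of what we remove.

Let $R^*$ be the union of $R\cap\mathcal U$ and the sets $\mathcal V(x)$ with $x\in\xi\cap R$. Then
\[
A\,|\xi\cap R|=|R^*|-\Delta(R).
\]
The sets $R^*$ and $R$ differ only within distance $2$ of $\partial R$. Consider a point of $\partial O_i'$ with no vacant site of $\cL_{j_i}$ within distance $10$. Near this point every particle is within $\delta$ of a site, and its Voronoi cell is within $O(\delta)$ of the corresponding hexagon. Hence, on $\mathcal A(M)$,
\[
|R^*|\le|R|+C(\delta\ell m+M).
\]
By~\eqref{eq:tune}, $\beta(a/2)^2=\beta+2+O(\varepsilon)$. So, on $\mathcal A(M)$,
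\[
w(\xi\cap R)\,e^{\Pi(R^-)}\le e^{(\beta+2)N+C\theta Tm+C\beta M}\prod_{S\subset R^-}\exp\Bigl(-G\bigl(\tfrac\beta A\Delta(S^\circ)\bigr)\Bigr).
\]

Integrate over $\xi\cap R$, using the first part of the Free Energy Lemma in each cell. The set $R\setminus R^-$ has area $O(n\ell m)$, and $n\ell\log\beta\le\theta T$. Whatever the configuration outside $R$, we obtain
\begin{equation}\label{eq:removed}
\int\mathbf 1_{\mathcal A(M)}\,w(\xi\cap R)\,e^{\Pi(R^-)}\,d(\xi\cap R)\le e^{(\beta+2+F)N+C\theta Tm+C\beta M}.
\end{equation}

\medskip
\noindent{\bf Step 2.} The weight of what we put back.

Fix a configuration outside $R$ that is compatible with $\mathcal A(M)$. For each $i$, translate its particles in $O_i'$ by $t_{j_0}-t_{j_i}$. This leaves $O_0'$ in place. The translation preserves the measure $d\xi$, the hard-core condition and the weight $w$, because $U$ is $a\Gamma$-periodic. The region left empty is $W+t_{j_0}$. It is a union of $m$ translates of $H$, made of sites of $\cL_{j_0}$.

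Call the other sites of $\cL_{j_0}$ \emph{old}. Let $Y$ be the set of sites of $W+t_{j_0}$ within distance $5$ of a vacant old site. Then $|Y|\le CM$. Fill each of the $m$ translates of $H$ by the second part of the Free Energy Lemma, omitting the sites of $Y$.

We check that the result is a configuration. An old particle lies in the hexagon of an old site $y'$. If $y'$ is vacant, the particle is far from all new particles, by the choice of $Y$. Otherwise it is within $\delta$ of $y'$, since there is no room for two particles there. In that case~\eqref{eq:retreat} keeps it at distance more than $a$ from the new particles at adjacent sites. The same inequality separates new particles at adjacent sites of different blocks. Particles attached to non-adjacent sites cause no difficulty.

The total weight of these fillings is at least
\begin{equation}\label{eq:added}
e^{(\beta+2+F)N-C\theta Tm-C\beta M}.
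\end{equation}
New particles lie in $W+t_{j_0}$ and old ones lie outside it, so no configuration is produced twice. Integrate~\eqref{eq:removed} and~\eqref{eq:added} over the configuration outside $R$. The first integral bounds the numerator of our conditional expectation from above. The second bounds the partition function from below. Their ratio gives the lemma.
\end{proof}

\section{Proof of the Main Theorem}

We first bound the probability of a contour. We then exclude infinite contours for periodic measures, and finally construct the measures $\PP_j$.

\medskip
\noindent{\bf Step 1.} The Peierls estimate.

Call two centers \emph{linked} if their distance is at most $200\ell$. A \emph{contour} is a connected component of the set of bad centers under this relation. For large $L$, let the \emph{ring} be the set of centers $z$ with $(L-200)\ell\le|z|<L\ell$. Consider the ring together with the bad centers in $B_{L\ell}(0)$, and let $K_L$ be the linked component of this set that contains the ring.

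\begin{prop}\label{prop:peierls}
For every Gibbs measure and every finite set $K$ of centers,
\[
\PP(K\text{ is a contour})\le e^{-cT|K|},\qquad \PP(K_L=K)\le e^{-cT|K|+C\beta\ell L}.
\]
\end{prop}

\begin{proof}
Suppose that $K$ is a contour. For $\nu\in H$, let $W_\nu$ be the union of the $\nu$-blocks that meet the $110\ell$-neighborhood of $K$. This set is connected and consists of at most $C|K|$ blocks. Its complement has at most $C|K|$ components $O_i$, and each has a connected boundary.

A center within $5\ell$ of $\partial W_\nu$ is at distance between $105\ell$ and $120\ell$ from $K$, so it is good. By the Order Lemma, all centers within $5\ell$ of $\partial O_i$ have a common label $j_i$.

For each good center $z$ linked to $K$, mark the vacant sites in $B_{20\ell}(z)$ of the crystal given by its label. At most $C\delta\ell^2|K|$ sites are marked. If $\nu$ is uniform in $H$, a given point is within distance $12$ of the boundary of some $\nu$-block with probability $O(1/\ell)$. So, for some $\nu$, the event $\mathcal A(M)$ holds with $M=C\delta\ell|K|$.

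The set $R^-$ contains the disks $B_{100\ell}(z)$ for $z\in K$. These disks have bounded overlap, so $\Pi(R^-)\ge cT|K|$. Apply the Surgery Lemma and Markov's inequality, and sum over $\nu$ and the labels. Since $\beta M=C\theta T|K|$, we get
\[
\PP(K\text{ is a contour})\le C\ell^2q^{C|K|}\exp\bigl(-cT|K|+C\theta T|K|\bigr).
\]
This proves the first bound.

For the second bound use the same construction. Now $W_\nu$ contains the circle of radius $L\ell$. The components inside this circle are bounded by good centers, and we treat them as before. The components outside it have total boundary length $O(L\ell)$. We give them the index $0$ and increase $M$ by $CL\ell$. All but $O(L)$ centers of $K$ are bad, so $\Pi(R^-)\ge cT|K|-CTL$. Since $T\le\beta\ell$, the second bound follows.
\end{proof}

\medskip
\noindent{\bf Step 2.} Every periodic Gibbs measure is ordered.

Let $\PP$ be a periodic Gibbs measure. Some lattice of translations preserves $\PP$, the cells, the centers and each $\cL_j$. The number of linked sets of $m$ centers that contain a given center is at most $C^m$. So Proposition~\ref{prop:peierls} gives $\E|K_L|=o(L^2)$ as $L\to\infty$. Every center in $B_{L\ell}(0)$ that lies on an infinite contour belongs to $K_L$. By periodicity, there is almost surely no infinite contour.

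Now regard the centers as a triangular lattice with nearest-neighbor edges, and consider the clusters of good centers. Two infinite clusters would be separated by an infinite path of bad centers, so there is at most one. By the Order Lemma, all its centers have the same label. A center that is not in an infinite cluster is bad, or is surrounded by a circuit of bad centers. Such a circuit lies in a single contour. The probability of this is therefore at most
\[
\sum_{m\ge1}Cm^2C^me^{-cTm}\le\delta^2 .
\]

By the ergodic theorem, with positive probability the centers outside the infinite cluster have density at most $\delta$. Let $j$ be the label of that cluster. By the Order Lemma, the vacant sites of $\cL_j$ then have upper density at most $2\delta\le\theta$. We have shown that $\PP(\bigcup_j\Omega_j)>0$ for every periodic Gibbs measure.

The complement of $\bigcup_j\Omega_j$ is an $a\Gamma$-invariant tail event. Suppose that it had positive probability under a periodic Gibbs measure. Conditioning on it would give another periodic Gibbs measure, contradicting what we have just shown. Hence $\PP(\bigcup_j\Omega_j)=1$. The events $\Omega_j$ are disjoint by~\eqref{eq:exclusive}. This proves the first assertion.

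\medskip
\noindent{\bf Step 3.} The measures $\PP_j$.

Gibbs measures exist and form a compact convex set. Averaging one of them over translations therefore gives an $a\Gamma$-invariant Gibbs measure $\PP$. Translations by $a\Gamma$ permute the events $\Omega_j$ transitively, so $\PP(\Omega_j)=1/q$. Each $\Omega_j$ is an $a\Lambda$-invariant tail event. Hence $\PP_j=\PP(\,\cdot\mid\Omega_j)$ is an $a\Lambda$-invariant Gibbs measure.

The probability $\PP_j(\dist(y,\xi)>\theta)$ is the same for all $y\in\cL_j$. By the ergodic theorem it equals the expected density of such sites, which is at most $\theta$. This proves the second assertion. \qed

\section{Corollaries}

The Main Theorem gives a phase transition in the intensity for one fixed field.

\begin{cor}
Let $V$ be admissible and let $0<h\le1$. For every $a>2$ close enough to $2$, the hard-disk model in the field $hV(x/a)$ has a unique Gibbs measure when $\lambda$ is small. It has at least $q$ extremal Gibbs measures for all $\log\lambda$ in an open interval containing $2/(a-2)$.
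\end{cor}

\begin{proof}
The intensity is at most $\lambda$ everywhere, so the classical low-intensity argument~\cite[Chapter 4]{Ru} gives uniqueness for small $\lambda$. Condition~\eqref{eq:tune} holds for $\beta$ near $2/(a-2)$, once this number is large enough. The measures $\PP_j$ are concentrated on disjoint tail events, so their extremal components are distinct.
\end{proof}

Taking $\Gamma=2^{-i}\Lambda$, we obtain smooth fields that are arbitrarily small in any given $C^m$ norm and have arbitrarily many phases.

Our estimates also say something about the model without a field. A typical disk of radius $\beta/(\log\beta)^{C'}$, with $C'$ a large constant, is filled by a single crystal.

\begin{cor}
Let $U=0$ and let $\lambda$ be large. For every Gibbs measure and every $s\ge3$,
\[
\E\Bigl[\min_\cL\avg_{B_s(0)}|\rho_\xi-\rho_\cL|\Bigr]\le\frac{C\,s(\log s)^C}{\log\lambda},
\]
where $\cL$ runs over the crystals of spacing $2$.
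\end{cor}

\begin{proof}
Take $a=2+2/\beta$ and $h=0$ in the Surgery Lemma. Let $W$ be the union of the blocks that meet $B_{L\ell}(0)$. With $M=CL\ell$, the event $\mathcal A(M)$ always holds. Jensen's inequality gives $\E\,\Pi(R^-)\le C\theta TL^2+C\beta\ell L$.

The measure is translation invariant by~\cite{Ri}. Letting $L\to\infty$, we find that $\E\,\Pi(S)\le C\theta Tn^2/\ell^2\le n^2$ for every cell $S$. Hence $\E\,\Delta(X)\le C|X|/\beta$ for every Borel set $X$. Now apply the Rigidity Lemma.
\end{proof}

\begin{rem*}
The field is used in an essential way. It reduces the competing crystals to finitely many, and these differ only by translations. Without it, the orientation could turn so slowly that the cost per disk is below our error $\varepsilon$. To prove orientational order for $U=0$ along these lines, one would have to compare free energies with an error that tends to zero at fixed $\lambda$. We do not know how to do this.
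\end{rem*}

\end{document}
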